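\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\Sl}{\mathcal S}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\gr}{gr}
\begin{document}

\title{Symbols of annihilating fields and arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any quotient of a universal affine vertex algebra, or of a
universal $W$-algebra $\W^k(\g,f)$, at a noncritical level $k$. The
graded algebra of $V$ for Li's filtration is a quotient of the arc
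algebra of Zhu's $C_2$-algebra. We prove that the kernel consists of
nilpotent elements, so the singular support of $V$ is, as a set, the
whole arc space of the associated variety. Arakawa and Moreau proved
this for quasi-lisse $V$. We also show that the components of the
associated variety are cut out on the Slodowy slice by closures of
Jordan classes. Both statements fail at the critical level. The proof
rests on higher degree analogues of Sugawara's relation for
annihilating fields, which was used by M.~Primc.
\end{abstract}
\maketitle

\section{Introduction}

Y.~Zhu and H.~Li (cf. \cite{Li}) attached to a vertex algebra $V$ two
commutative algebras: the Poisson algebra $R_V=V/C_2(V)$ and the graded
algebra $\gr V$ of a canonical filtration. T.~Arakawa \cite{A1} began
the study of $V$ through their spectra, the associated variety $X_V$
and the singular support $SS(V)$. The two algebras are tied by a
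surjection
\begin{equation}\label{E:1.1}
\pi_V\colon JR_V\to\gr V,
\end{equation}
where $JR_V$ is the algebra of functions on the arc space of
$\operatorname{Spec}R_V$ (see Section~2 for notation).

Suppose that $V$ is the quotient of a universal affine vertex algebra
$V^k(\g)$ by an ideal $N$. The fields $Y(r,z)$, $r\in N$, annihilate
all $V$-modules, and $\ker\pi_V$ measures those symbols of annihilating
fields which do not follow from the relations in $R_V$ and their
derivatives. When $\ker\pi_V=0$, one calls $V$ classically free. This
is the case for the simple quotients of $V^k(\mathfrak{sl}_2)$ at
positive integer levels (cf. \cite{MP}, \cite{EH}) and at boundary
admissible levels \cite{AD}, but not for most Virasoro minimal models
\cite{EH}. What one may hope for in general is that $\ker\pi_V$
consists of nilpotent elements, that is,
\begin{equation}\label{E:1.2}
SS(V)=J_\infty X_V\quad\text{as topological spaces}.
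\end{equation}

T.~Arakawa and A.~Moreau \cite{AM2} proved (\ref{E:1.2}) when $V$ is
quasi-lisse, i.e., when $X_V$ has finitely many symplectic leaves (see
\cite{LM} for a recent application). T.~Arakawa and A.~Linshaw
\cite{AL} verified it for one algebra which is not quasi-lisse, the
simple $W_3$-algebra of central charge $-2$. The argument of \cite{AM2}
uses Hamiltonian flows, and these do not move an arc in the directions
transversal to the leaves. But many simple affine vertex algebras and
$W$-algebras have infinitely many leaves (cf. \cite{AM1}, \cite{SYZ},
\cite{ADS}), and as far as we know the problem whether (\ref{E:1.2})
holds for them has remained open. Here we solve it for all $\g$, all
nilpotent elements and all levels.

The idea comes from M.~Primc's paper \cite{P} on relations among
annihilating fields of standard modules. One of the generators of these
relations is Sugawara's relation
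\begin{equation}\label{E:1.3}
\sum_i x^i(-1)y^i(0)\,r=(k+h^\vee)\,Dr,
\end{equation}
where $\{x^i\}$ and $\{y^i\}$ are dual bases of $\g$ and $r$ is killed
by $\g\otimes t\C[t]$. On the left hand side the expected leading term
cancels. What remains is $k+h^\vee$ times a derivative, an operation on
symbols which the Poisson structure does not provide. We show that the
same cancellation occurs for every invariant polynomial $P$ on $\g$.
What remains then is $k+h^\vee$ times the gradient field of $P$,
together with its prolongations to arcs (Propositions~\ref{P:3.1} and
\ref{P:4.1}). These fields supply all the missing directions.

Our main result is Theorem~\ref{T:6.1}: equality (\ref{E:1.2}) holds
for every quotient of $V^k(\g)$ or $\W^k(\g,f)$ with $k\neq-h^\vee$. It
follows from a criterion valid for any vertex algebra with finitely
generated $R_V$ (Theorem~\ref{T:3.3}) and from Theorem~\ref{T:5.2},
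which describes the components of $X_V$ by Jordan classes. The latter
agrees with the examples in \cite{AM1} and with the shape of the
conjecture in \cite{SYZ}. As a consequence, no nonzero ideal of
$\W^k(\g,f)$ is invisible in the $C_2$-algebra. For $V^k(\g)$, and for
Drinfeld-Sokolov reductions of its simple quotient, this is due to
T.~Arakawa, C.~Jiang and A.~Moreau \cite{AJM}. We do not determine
which Jordan classes occur for a given $k$, and we do not settle
(\ref{E:1.2}) for arbitrary simple vertex operator algebras.

Several ingredients are borrowed. The combination of Hamiltonian fields
with Kolchin's theorem is from \cite{AM2}, and the quadratic Sugawara
field is used in \cite{AJM}. Differentiating the Feigin-Frenkel center
with respect to the level is a familiar device (cf. \cite{FF},
\cite{FG}). The pairing of invariants in Section~4 is V.~I.~Arnold's
convolution \cite{Ar}.

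\section{Vertex algebras and arc algebras}

Let $V$ be a vertex algebra over $\C$, with fields $Y(a,z)=\sum
a_{(n)}z^{-n-1}$ and translation operator $D$. We use the identities
\begin{equation}\label{E:2.1}
[a_{(m)},b_{(n)}]=\sum_{j\geq0}\binom mj(a_{(j)}b)_{(m+n-j)},\qquad
a_{(n)}D=Da_{(n)}+na_{(n-1)},
\end{equation}
and the following consequence of skew symmetry:
\begin{equation}\label{E:2.2}
a_{(1)}b-b_{(1)}a\in DV.
\end{equation}

For $p\in\mathbb Z$ let $F^p=F^pV$ be the span of the vectors
$$
a^1_{(-n_1-1)}\cdots a^m_{(-n_m-1)}\mathbf 1,\qquad
n_i\geq0,\quad n_1+\dots+n_m\geq p.
$$
Then $F^p=V$ for $p\leq0$, and $F^1=C_2(V)$ is the span of all
$a_{(-2)}b$. By \cite{Li}, for $a\in F^p$, $b\in F^q$ and $n\geq0$,
\begin{equation}\label{E:2.3}
Da\in F^{p+1},\qquad a_{(-1)}b\in F^{p+q},\qquad
a_{(n)}b\in F^{p+q-n}.
\end{equation}
The operations $a_{(-1)}b$ and $D$ make $\gr V=\bigoplus_p F^p/F^{p+1}$
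a commutative algebra with a derivation $\partial$ of degree $1$. Its
degree zero part is $R_V=V/C_2(V)$, and we write $\bar a$ for the image
of $a\in V$ in $R_V$. The formula $\{\bar a,\bar
b\}=\overline{a_{(0)}b}$ defines a Poisson bracket on $R_V$. The
algebra $\gr V$ is generated by the subspaces $\partial^jR_V$, $j\geq0$
(cf. \cite{Li}).

For a commutative algebra $R$ let $JR\supset R$ be the universal
differential algebra generated by $R$. Every homomorphism from $R$ to a
commutative differential algebra extends uniquely to $JR$, and so we
get the surjection (\ref{E:1.1}). We always assume that $R_V$ is
finitely generated. We write $X_V$ for the reduced variety of $R_V$,
and $SS(V)=\operatorname{Spec}\gr V$. The arc space $J_\infty X_V$ has
the same points as $\operatorname{Spec}JR_V$. Kolchin's irreducibility
theorem (\cite{K}, Chapter~IV, \S17) states:
\begin{equation}\label{E:2.4}
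\text{if $R$ is a finitely generated domain over $\C$, then
$(JR)_{\mathrm{red}}$ is a domain.}
\end{equation}

We also need two standard facts.

\begin{lemma}\label{L:2.1}
Let $A$ be a commutative $\C$-algebra.

(i) Each derivation of $A$ preserves each minimal prime of $A$.

(ii) Let $A$ be a domain, with derivations $\delta^1,\dots,\delta^m$
and elements $y_1,\dots,y_m$ such that $\det(\delta^iy_l)\neq0$. Then
$y_1,\dots,y_m$ are algebraically independent.
\end{lemma}
\begin{proof}
For a prime $\mathfrak P$ and a derivation $\delta$, the kernel of the
homomorphism
$$
A\to(A/\mathfrak P)[[t]],\qquad a\mapsto\sum_n t^n\delta^n(a)/n!,
$$
is a $\delta$-stable prime contained in $\mathfrak P$. This gives (i).
For (ii), apply the $\delta^i$ to a nonzero relation of least degree.
All its partial derivatives turn out to be relations as well, which is
impossible.
\end{proof}

\section{Derivations of $\gr V$}

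We call $s\in V$ a \emph{Casimir vector} if $\bar s$ is in the Poisson
center of $R_V$, i.e., if $s_{(0)}V\subset C_2(V)$. For such a vector
the estimate (\ref{E:2.3}) improves by one step.

\begin{proposition}\label{P:3.1}
Let $\varepsilon=0$ and $s\in V$, or let $\varepsilon=1$ and $s$ be a
Casimir vector. Then
\begin{equation}\label{E:3.1}
s_{(n)}F^p\subset F^{p-n+\varepsilon}\qquad
\text{for all }n\geq0,\ p\in\mathbb Z,
\end{equation}
and the induced operator $\delta_n$ on $\gr V$ is a derivation of
degree $\varepsilon-n$. For $a\in R_V$ and $j\geq0$,
\begin{equation}\label{E:3.2}
\delta_{j+\varepsilon}\,\partial^ja=(j+\varepsilon)!\,
\delta_\varepsilon a,\qquad
\delta_{m+\varepsilon}\,\partial^ja=0\quad\text{for } m>j.
\end{equation}
\end{proposition}
\begin{proof}
Assume first that (\ref{E:3.1}) holds. For $a\in F^p$ and $b\in F^q$,
(\ref{E:2.1}) gives
$$
s_{(n)}(a_{(-1)}b)=(s_{(n)}a)_{(-1)}b+a_{(-1)}s_{(n)}b
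+\sum_{j=0}^{n-1}\binom nj(s_{(j)}a)_{(n-1-j)}b.
$$
Since $s_{(j)}a\in F^{p-j+\varepsilon}$ and $n-1-j\geq0$, the last sum
lies in $F^{p+q-n+\varepsilon+1}$ by (\ref{E:2.3}). Hence $\delta_n$ is
a derivation. From (\ref{E:2.1}) we also get
\begin{equation}\label{E:3.3}
\delta_n\partial=\partial\delta_n+n\delta_{n-1}.
\end{equation}
The second formula in (\ref{E:3.2}) holds because $\gr V$ has no
elements of negative degree. The first follows from it and
(\ref{E:3.3}) by induction on $j$.

It remains to prove (\ref{E:3.1}). For $\varepsilon=0$ it is a part of
(\ref{E:2.3}). Let $s$ be a Casimir vector, and consider the
derivations $\delta_n$ just constructed with $\varepsilon=0$. They
vanish on $R_V$: for $n=0$ by assumption, and for $n>0$ by degree. By
(\ref{E:3.3}) and induction on $j$ they vanish on every
$\partial^jR_V$, and therefore on $\gr V$. This is (\ref{E:3.1}) with
$\varepsilon=1$.
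\end{proof}

The restriction of $\delta_\varepsilon$ to $R_V$ is a derivation of
$R_V$. For $\varepsilon=0$ it is the Hamiltonian derivation $\{\bar
s,\,\cdot\,\}$. For $\varepsilon=1$ we denote it by $\xi_s$, so that
$$
\xi_s(\bar a)=\overline{s_{(1)}a},
$$
and we call it \emph{Sugawara's derivation}.

\begin{lemma}\label{L:3.2}
For Casimir vectors $s$ and $s'$ the element $\overline{s_{(1)}s'}$
depends only on $\bar s$ and $\bar s'$. The same is true for even
Casimir vectors in a vertex superalgebra.
\end{lemma}
\begin{proof}
We have
$$
s_{(1)}a_{(-2)}b=a_{(-2)}s_{(1)}b+(s_{(0)}a)_{(-1)}b
+(s_{(1)}a)_{(-2)}b\in C_2(V),
$$
so $\overline{s_{(1)}s'}$ depends on $s'$ only through $\bar s'$. By
(\ref{E:2.2}) it is symmetric in $s$ and $s'$.
\end{proof}

For $x\in X_V$ let $\rho(x)$ be the dimension of the span of the
functionals $a\mapsto(\xi a)(x)$ on $R_V$, where $\xi$ runs through all
Hamiltonian and Sugawara's derivations. If $\rho(x)=d$, there are such
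derivations $\xi^1,\dots,\xi^d$ and elements $u_1,\dots,u_d\in R_V$
with
\begin{equation}\label{E:3.11}
\det(\xi^iu_l)(x)\neq0.
\end{equation}
The $u_l$ may be taken from any given set of generators of $R_V$. By
Lemma~\ref{L:2.1}, for each irreducible component $Y$ of $X_V$,
\begin{equation}\label{E:3.12}
\rho(x)\leq\dim Y\qquad\text{for all }x\in Y.
\end{equation}

\begin{theorem}\label{T:3.3}
Assume that each irreducible component $Y$ of $X_V$ contains a point
$x$ with $\rho(x)=\dim Y$. Then every element of $\ker\pi_V$ is
nilpotent. Moreover, for $u_1,\dots,u_d$ chosen at such a point as in
(\ref{E:3.11}), the elements $\partial^ju_l\in\gr V$, $j\geq0$, $1\leq
l\leq d$, are algebraically independent.
\end{theorem}
\begin{proof}
Write $R=R_V$. Let $\mathfrak p$ be the minimal prime of $R$ defining
$Y$, and let $d=\dim Y$. The ideal $\mathfrak
p\oplus\bigoplus_{p>0}F^p/F^{p+1}$ of $\gr V$ is prime, so it contains
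a minimal prime $\mathfrak P$. The prime $\mathfrak P\cap R$ is
contained in $\mathfrak p$, and hence equals $\mathfrak p$. By
Lemma~\ref{L:2.1}(i) all derivations of $\gr V$, including $\partial$,
act on the domain $A=\gr V/\mathfrak P$.

Choose $\xi^i$ and $u_l$ as in (\ref{E:3.11}). By
Proposition~\ref{P:3.1}, for each $i$ and each $m\geq0$ there is a
derivation $\xi^i_m$ of $\gr V$ such that
$$
\xi^i_m(\partial^mu_l)=\xi^iu_l,\qquad
\xi^i_m(\partial^ju_l)=0\quad\text{for }j<m.
$$
For any $M$ the matrix $\big(\xi^i_m(\partial^ju_l)\big)$, $0\leq
m,j\leq M$, is block triangular, with determinant
$\det(\xi^iu_l)^{M+1}$. This element lies in $R\setminus\mathfrak p$,
so it is nonzero in $A$. By Lemma~\ref{L:2.1}(ii) the elements
$\partial^ju_l$ are algebraically independent in $A$, and a fortiori in
$\gr V$.

The differential homomorphism $JR\to A$ kills $\mathfrak p$ and all
nilpotent elements. So it factors through a homomorphism
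$$
\varphi\colon B\to A,\qquad
B=\big(J(R/\mathfrak p)\big)_{\mathrm{red}}.
$$
By (\ref{E:2.4}), $B$ is a domain. Let $B_0\subset B$ be the subalgebra
generated by all $\partial^ju_l$. We have just seen that $\varphi$ is
injective on $B_0$. Since $d=\dim Y$, the elements of $R/\mathfrak p$
are algebraic over $\C(u_1,\dots,u_d)$. In characteristic zero the
elements algebraic over a differential subfield form a differential
subfield, so $B$ is algebraic over $B_0$. Hence each nonzero ideal of
$B$ meets $B_0$ nontrivially, and $\varphi$ is injective. It follows
that
$$
\ker\pi_V\subset\mathfrak p_\infty,\qquad\text{where}\quad
\mathfrak p_\infty=\ker(JR\to B).
$$

Finally, let $\mathfrak Q$ be a minimal prime of $JR$. It is
$\partial$-stable and contains some minimal prime $\mathfrak p$ of $R$,
so it contains $\mathfrak p_\infty$. Thus $\ker\pi_V$ lies in all
minimal primes of $JR$.
\end{proof}

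\begin{remark}
If $V$ is quasi-lisse, the Hamiltonian derivations alone have the
required rank, and we recover the theorem of \cite{AM2}. A conformal
vector $\omega$ is a Casimir vector, and $\xi_\omega$ is the Euler
derivation $L_0$. So the hypothesis also holds for every vertex
operator algebra of CFT type with $\dim X_V\leq1$, which covers the
example in \cite{AL}.
\end{remark}

\section{Sugawara's derivations for affine Lie algebras and
$W$-algebras}

Let $\g$ be a simple complex Lie algebra with adjoint group $G$, Cartan
subalgebra $\h$ and dual Coxeter number $h^\vee$. We normalize the
invariant form so that long roots have squared length $2$, and use it
to identify $S(\g)$ with $\C[\g]$. For $P\in\C[\g]$ let $\nabla
P\colon\g\to\g$ be the gradient, and let $\partial_xP=\langle x,\nabla
P\rangle$. For $P,Q\in\C[\g]^G$ set
$$
\Gamma(P,Q)=\langle\nabla P,\nabla Q\rangle\in\C[\g]^G.
$$

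Write $x(n)=x\otimes t^n$. For every level $k$ we identify $V^k(\g)$
with $U=U(\g\otimes t^{-1}\C[t^{-1}])$, and write $u\mathbf 1_k$ for
the vector corresponding to $u\in U$. Under this identification
$C_2(V^k(\g))$ is the ideal of $U$ generated by all $x(n)$, $n\leq-2$.
So $R_{V^k(\g)}=\C[\g]$, and the map $u\mapsto\bar u$ does not depend
on $k$.

We use the theorem of B.~Feigin and E.~Frenkel (\cite{FF}, cf.
\cite{F}) in the following form: for each $P\in\C[\g]^G$ there is
$S_P\in U$ such that
\begin{equation}\label{E:4.1}
\bar S_P=P,\qquad x(n)S_P\mathbf 1_{-h^\vee}=0\quad
\text{for all }x\in\g,\ n\geq0.
\end{equation}
At any level $k$ the vector $S_P\mathbf 1_k$ is a Casimir vector,
because $P$ is invariant. Denote its Sugawara's derivation by $\xi_P$.

Let us compute $\xi_P$. Apply $x(1)$ to a monomial $y^1(-n_1)\cdots
y^m(-n_m)\mathbf 1_k$ and move it to the right. The commutator with the
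$i$-th factor is
$$
[x,y^i](1-n_i)+k\,\delta_{n_i,1}\langle x,y^i\rangle.
$$
The operators $y(n)$ with $n\leq0$ act on $U$ independently of $k$. So
the only part of the result which depends on $k$ is $k$ times the sum,
over $i$ with $n_i=1$, of $\langle x,y^i\rangle$ times the monomial
with the $i$-th factor deleted. Hence for all $u\in U$
$$
\overline{x(1)u\mathbf 1_k}=\overline{x(1)u\mathbf 1_{-h^\vee}}
+(k+h^\vee)\,\partial_x\bar u.
$$
Taking $u=S_P$ and using (\ref{E:2.2}), we get
$\xi_P(x)=(k+h^\vee)\partial_xP$ for all $x\in\g$. A derivation of
$\C[\g]$ is determined by its values on $\g$, and this proves

\begin{proposition}\label{P:4.1}
The derivation $\xi_P$ is the vector field $(k+h^\vee)\nabla P$. In
particular, $\xi_P(Q)=(k+h^\vee)\Gamma(P,Q)$ for $P,Q\in\C[\g]^G$.
\end{proposition}

\begin{remark}
If $P$ is half the invariant quadratic form, then $S_P\mathbf 1_k$ is
$k+h^\vee$ times the conformal vector. In this case the derivation
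$\delta_0$ of Proposition~\ref{P:3.1} is $(k+h^\vee)\partial$, which is
the symbol of Sugawara's relation (\ref{E:1.3}).
\end{remark}

Now let $f\in\g$ be nilpotent, let $e,h,f$ be an
$\mathfrak{sl}_2$-triple, and let $\Sl=f+\g^e$ be the Slodowy slice.
The $W$-algebra $\W=\W^k(\g,f)$ is the degree zero cohomology of a
differential vertex superalgebra
$$
C=V^k(\g)\otimes\mathcal F,
$$
where $\mathcal F$ is a free field algebra and the differential
$\mathrm d$ is the zero mode of an odd field \cite{KRW}. For $f=0$ we
have $\W=V^k(\g)$ and $\Sl=\g$. We recall the following facts (cf.
\cite{KRW}, \cite{DSK}, \cite{A2}, \cite{A3}).
\begin{itemize}
\item The differential passes to the Poisson superalgebra
$R_C=\C[\g]\otimes R_{\mathcal F}$. The map $R_\W\to H^0(R_C)$ induced
by $s\mapsto\bar s$ is an isomorphism of Poisson algebras.
\item There is a Poisson isomorphism $H^0(R_C)\cong\C[\Sl]$ which
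sends the class of $P\otimes1$ to $P|_\Sl$ for $P\in\C[\g]^G$.
\item $\W$ is graded by $\frac12\mathbb Z_{\geq0}$, with
finite-dimensional components and $\W_0=\C\mathbf 1$. For
$k\neq-h^\vee$ the grading is given by a conformal vector.
\end{itemize}

\begin{proposition}\label{P:4.2}
For each $P\in\C[\g]^G$ there is a Casimir vector $w_P\in\W$ with $\bar
w_P=P|_\Sl$, and
$$
\xi_{w_P}(Q|_\Sl)=(k+h^\vee)\,\Gamma(P,Q)|_\Sl\qquad
\text{for all }Q\in\C[\g]^G.
$$
\end{proposition}
\begin{proof}
There is a cocycle $s_P\in C$ of degree zero such that $\bar s_P$ is
cohomologous to $P\otimes1$, say $\bar s_P=P\otimes1+\overline{\mathrm
dc}$. After subtracting $\mathrm dc$ we may assume that $\bar
s_P=P\otimes1$. Let $w_P$ be the class of $s_P$. Since $P\otimes1$ is
Poisson central in $R_C$, both $s_P\in C$ and $w_P\in\W$ are Casimir
vectors. The vectors $s_P$ and $S_P\mathbf 1_k\otimes\mathbf 1$ have
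the same image in $R_C$. So Lemma~\ref{L:3.2}, applied to $C$, and
Proposition~\ref{P:4.1} give
$$
\overline{(s_P)_{(1)}s_Q}=(k+h^\vee)\,\Gamma(P,Q)\otimes1.
$$
The cocycle $(s_P)_{(1)}s_Q$ represents $(w_P)_{(1)}w_Q$, and the
formula follows.
\end{proof}

\section{Associated varieties in the case of noncritical level}

In this section $k\neq-h^\vee$, and $V=\W/N$ is a nonzero quotient of
$\W$. Then $R_V=\C[\Sl]/\bar N$ and $X_V\subset\Sl$.

Let $x=x_s+x_n$ be the Jordan decomposition of $x\in\g$. Let $\z$ be
the center of the centralizer $\g^{x_s}$, and let $\z^{\mathrm{reg}}$
be the set of elements of $\z$ whose centralizer is $\g^{x_s}$. The
\emph{Jordan class} of $x$ is
$$
\J=G\cdot(\z^{\mathrm{reg}}+x_n).
$$
The Jordan classes form a finite partition of $\g$ into irreducible
locally closed subsets, and
\begin{equation}\label{E:5.1}
\dim\J=\dim Gx+\dim\z
\end{equation}
(cf. \cite{BK}, \cite{TY}). The action map $G\times\Sl\to\g$ is smooth,
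and the symplectic leaves of $\Sl$ are the components of its
intersections with the orbits (cf. \cite{GG}). Hence:
\begin{itemize}
\item the Hamiltonian vector fields on $\Sl$ span at $x\in\Sl$ a space
of dimension $\dim Gx-\dim Gf$,
\item $\overline\J\cap\Sl$ is empty or has pure dimension
$\dim\J-\dim Gf$.
\end{itemize}

\begin{lemma}\label{L:5.1}
If $x\in X_V$ lies in the Jordan class $\J$, then
$\rho(x)\geq\dim\J-\dim Gf$.
\end{lemma}
\begin{proof}
Let $y\in\h$ be conjugate to $x_s$, and let $\Sigma$ be the stabilizer
of $y$ in the Weyl group. It is generated by the reflections in the
roots vanishing at $y$. So the fixed space $\h^\Sigma$ is the center of
$\g^y$. It has dimension $m=\dim\z$, and the form is nondegenerate on
it.

For $v\in\h^\Sigma$ choose a polynomial $p$ on $\h$ whose gradient is
$v$ at $y$ and zero at the other points of the Weyl group orbit of $y$.
The sum of the Weyl group translates of $p$ has gradient $|\Sigma|v$ at
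$y$. By Chevalley's theorem this sum extends to some $P\in\C[\g]^G$.
Since $\nabla P(y)$ is fixed by the maximal torus, it lies in $\h$, and
so $\nabla P(y)=|\Sigma|v$. Thus there are invariants $P_1,\dots,P_m$
whose gradients at $y$ form a basis of $\h^\Sigma$. An invariant
polynomial takes the same value at $x$ and at $y$, and therefore
$$
\det\big(\Gamma(P_i,P_j)(x)\big)\neq0.
$$

By Proposition~\ref{P:4.2} the tangent vectors $\xi_{w_{P_i}}(x)\in
T_x\Sl$ pair nondegenerately with the differentials of
$P_1,\dots,P_m$. Hamiltonian vector fields annihilate all $P_j$. So
these $m$ vectors are linearly independent modulo the Hamiltonian ones.
The images of the $w_{P_i}$ in $V$ are Casimir vectors, and all the
derivations considered descend to $R_V$. We obtain
$$
\rho(x)\geq(\dim Gx-\dim Gf)+m,
$$
and it remains to use (\ref{E:5.1}).
\end{proof}

Let $Y$ be an irreducible component of $X_V$. Since there are finitely
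many Jordan classes, one of them, say $\J$, meets $Y$ in a dense
subset. Then $Y\subset\overline\J\cap\Sl$. For $x\in Y\cap\J$,
Lemma~\ref{L:5.1} and (\ref{E:3.12}) give
$$
\dim Y\leq\dim\J-\dim Gf\leq\rho(x)\leq\dim Y.
$$
Equality holds throughout, and we arrive at

\begin{theorem}\label{T:5.2}
Let $k\neq-h^\vee$ and let $V$ be a nonzero quotient of $\W^k(\g,f)$.
Each irreducible component $Y$ of $X_V$ is an irreducible component of
$\overline\J\cap\Sl$ for some Jordan class $\J$, and $\rho(x)=\dim Y$
on a dense subset of $Y$. In particular, for a quotient of $V^k(\g)$
the variety $X_V$ is a finite union of closures of Jordan classes.
\end{theorem}

\begin{corollary}\label{C:5.3}
Let $k\neq-h^\vee$. A nonzero quotient $V$ of $V^k(\g)$ is quasi-lisse
if and only if no fundamental coweight of $\g$ lies in $X_V$.
\end{corollary}
\begin{proof}
The variety $X_V$ is a closed $G$-stable cone, so it has finitely many
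leaves if and only if it consists of nilpotent elements. If it does
not, some component is $\overline\J$ with $\z\neq0$. A closed
$G$-stable set contains the semisimple parts of its elements, so
$\z\subset X_V$. Up to conjugacy $\z$ is the center of a standard Levi
subalgebra, and is spanned by fundamental coweights. The converse is
clear.
\end{proof}

\section{The kernel of $JR_V\to\gr V$}

Theorem~\ref{T:5.2} verifies the hypothesis of Theorem~\ref{T:3.3}.
Together they give:

\begin{theorem}\label{T:6.1}
Let $\g$ be a simple Lie algebra, $f\in\g$ a nilpotent element and
$k\neq-h^\vee$. For every quotient $V$ of $\W^k(\g,f)$, and in
particular for every quotient of $V^k(\g)$, the kernel of $\pi_V\colon
JR_V\to\gr V$ consists of nilpotent elements. Equivalently,
$SS(V)=J_\infty X_V$ as topological spaces.
\end{theorem}

So $V$ is classically free whenever $JR_V$ is reduced. If only $\gr V$
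is known to be reduced, then it is the coordinate ring of the reduced
arc space of $X_V$. We note two more consequences.

\begin{corollary}\label{C:6.2}
For $k\neq-h^\vee$ no nonzero ideal of $\W=\W^k(\g,f)$ is contained in
$C_2(\W)$. Hence $\W$ is simple if and only if the associated variety
of its simple quotient is the whole slice $\Sl$.
\end{corollary}
\begin{proof}
Let $N\subset C_2(\W)$ be an ideal and $V=\W/N$. Then $R_V=\C[\Sl]$, so
$JR_V$ is a polynomial algebra. By Theorem~\ref{T:6.1} the composition
of surjections $JR_\W\to\gr\W\to\gr V$ is injective, and so is the
second map. Since $F^p\W$ lies in weights $\geq p$, the filtration of
$\W$ is separated. A nonzero element of $N$ would therefore have a
nonzero symbol in the kernel of $\gr\W\to\gr V$. Thus $N=0$.
\end{proof}

\begin{corollary}\label{C:6.3}
Let $k\neq-h^\vee$ and let $V=\bigoplus_\Delta V_\Delta$ be a nonzero
quotient of $\W^k(\g,f)$. Then
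$$
\dim X_V\leq\frac6{\pi^2}\,\liminf_{t\to0^+}\ t\,\log\sum_\Delta
e^{-t\Delta}\dim V_\Delta.
$$
In particular, $V$ is $C_2$-cofinite if the right hand side is less
than $1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{T:3.3} to a component of dimension $d=\dim X_V$,
taking $u_1,\dots,u_d$ homogeneous of weights
$\Delta_1,\dots,\Delta_d>0$. The character of $V$ equals that of $\gr
V$, and it dominates coefficientwise the product
$$
\prod_{l=1}^d\prod_{j\geq0}(1-q^{\Delta_l+j})^{-1}.
$$
For $q=e^{-t}$ and $t\to0^+$ the logarithm of this product is
asymptotic to $d\pi^2/6t$.
\end{proof}

\begin{remarks}
(i) Theorems~\ref{T:5.2} and \ref{T:6.1} fail for $k=-h^\vee$. Let $P$
be the invariant quadratic form, and let $s\in V^{-h^\vee}(\g)$ be the
central Sugawara vector with $\bar s=P$. The ideal generated by $Ds$
lies in $C_2$. For the corresponding quotient $V$ we have $R_V=\C[\g]$,
and $\partial P$ is a non-nilpotent element of $\ker\pi_V$. The
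quotient by the ideal generated by $s$ has associated variety
$\{P=0\}$. If $\g$ has rank at least $2$, this hypersurface contains
regular semisimple elements, so it is not a union of Jordan classes.

(ii) For the simple graded quotient of $\W^k(\g,f)$, equality
(\ref{E:1.2}) holds at every level. Indeed, for $k=-h^\vee$ and $P$
homogeneous of positive degree, $S_P$ gives a central vector of
positive weight, which vanishes in that quotient. So the quotient is
quasi-lisse, and \cite{AM2} applies.

(iii) A conformal vector alone does not ensure (\ref{E:1.2}). Take the
universal vertex algebra generated by a Virasoro field and by two
primary vectors $a,b$ of weight $2$ whose fields commute with
themselves and with each other. The vector $v=a_{(-1)}Db-b_{(-1)}Da$ is
primary, lies in $C_2$, and is killed by $a_{(n)}$ and $b_{(n)}$ for
$n\geq0$. So the ideal generated by $v$ lies in $C_2$. For the quotient
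$V$ the algebra $JR_V$ is polynomial, and $\ker\pi_V$ contains $\bar
a\,\partial\bar b-\bar b\,\partial\bar a$. This $V$ is not simple. We
do not know whether the hypothesis of Theorem~\ref{T:3.3} holds for all
simple vertex operator algebras of CFT type with finitely generated
$R_V$.
\end{remarks}

\end{document}
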